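\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{pro}{Proposition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ve}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\NU}{N_{U,H}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Manin's conjecture for the $\mathbf{E}_6$ cubic surface]
{A short proof of Manin's conjecture for the $\mathbf{E}_6$ cubic surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De la Bret\`eche, Browning and Derenthal proved that the cubic surface
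$x_1x_2^2+x_2x_0^2+x_3^3=0$ has $BP(\log B)+O(B^{10/11+\ve})$ rational
points of height at most $B$ away from its line, where $P$ is a polynomial of
degree $6$. We give a short proof that uses neither the universal torsor nor
bounds for cubic exponential sums. It also yields their description of the
height zeta function, on the half-plane $\Re(s)>8/9$ in place of
$\Re(s)>43/48$.
\end{abstract}

\maketitle

\section{Introduction}

Let $S\subset\PP^3$ be the cubic surface
$$
x_1x_2^2+x_2x_0^2+x_3^3=0.
$$
It has one singular point, of type $\mathbf{E}_6$, and one line, namely
$x_2=x_3=0$. Write $U$ for the complement of this line. A point of $\PP^3(\Q)$
with coprime integer coordinates has height $H=\max_i|x_i|$, and our concern is
with
$$
\NU(B)=\#\{\mathbf{x}\in U(\Q): H(\mathbf{x})\le B\}.
$$
The conjecture of Manin \cite{FMT} predicts that $\NU(B)\sim cB(\log B)^6$, with
a constant $c$ described by Peyre \cite{Peyre}.

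Hassett and Tschinkel \cite{HT} computed the universal torsor of the minimal
desingularisation of $S$. Using it, Derenthal \cite{D} confirmed the conjecture
with the error term $O(B(\log B)^2)$. As reported in \cite{BBD}, Joyce
independently did so with the error term $O(B(\log B)^5)$. A power saving was
then obtained by de la Bret\`eche, Browning and Derenthal \cite{BBD}. Later,
Derenthal and Frei \cite{DF} applied the torsor method to $S$ over imaginary
quadratic fields, and Baier and Browning \cite{BB} noted that their work on
cubic congruences leads to another proof over $\Q$, with a weaker error term.
We know of no second proof of the estimate in \cite{BBD}. The aim of this paper
is to supply a much shorter one.

\begin{thm}[de la Bret\`eche, Browning and Derenthal]\label{t1}
There is a polynomial $P$ of degree $6$ such that, for all $\ve>0$ and $B\ge1$,
$$
\NU(B)=BP(\log B)+O_\ve(B^{10/11+\ve}).
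$$
Its leading coefficient is
$$
\frac{\omega_\infty}{6220800}
\prod_p\Big(1-\frac1p\Big)^7\Big(1+\frac7p+\frac1{p^2}\Big),
$$
where $\omega_\infty$ is $12$ times the volume of the set
\begin{equation}\label{om}
\{(t,u,v)\in\R^3: |t^2+u^3|\le1,\ 0\le tv^3\le1,\ 0\le v\le1,\ |uv^4|\le1\}.
\end{equation}
\end{thm}

The proof in \cite{BBD} has three laborious parts. The points are first lifted
to a torsor in ten variables. One error term is then bounded by combining the
estimates of Weil and of Loxton and Vaughan for cubic exponential sums with
estimates for oscillating sums over twelve separate ranges. Finally, a term of
order $B$ is extracted from a second error term by direct computation. We
replace these three parts as follows.

\begin{enumerate}
\item We stay in the affine plane $U\cong\mathbb{A}^2$. The non-archimedean part
of the height is given there by a single greatest common divisor
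(Lemma~\ref{denom}).
\item This leads to congruences $m_1a^3+m_2b^2\equiv0\pmod q$ in which $q$
divides a cube $w^3$. When $a$ runs through a suitable arithmetic progression,
the roots $b$ are given by quadratic polynomials, because
\begin{equation}\label{key}
(1+4\xi)^3\equiv(1+6\xi+6\xi^2)^2\pmod{\xi^3}.
\end{equation}
We also replace the boundary of the real region by a polygon. The only
exponential sums that remain are quadratic Weyl sums.
\item The secondary term needs no asymptotic analysis of its own. It arises from
the pole of $\zeta(2s-1)$, which occurs as a factor of a Dirichlet series.
\end{enumerate}

The same argument describes the height zeta function
$$
Z_{U,H}(s)=\sum_{\mathbf{x}\in U(\Q)}H(\mathbf{x})^{-s},\qquad s=\sigma+i\tau.
$$
As in \cite{BBD}, define $E_1$ and $E_2$ by
\begin{align*}
E_1(s+1)&=\zeta(2s+1)\zeta(3s+1)^2\zeta(4s+1)^2\zeta(5s+1)\zeta(6s+1),\\
E_2(s+1)&=\frac{\zeta(13s+3)^5\zeta(14s+3)^2}
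{\zeta(7s+2)^4\zeta(8s+2)^4\zeta(9s+2)^2\zeta(10s+2)\zeta(19s+4)^2}.
\end{align*}
The only pole of $E_1(s)$ is at $s=1$, and it has order $7$. The function
$E_2(s)$ is holomorphic and bounded for $\sigma\ge9/10+\ve$, where its Euler
product converges absolutely. The next result is \cite[Theorem 2]{BBD} with
$43/48$ lowered to $8/9$.

\begin{thm}\label{t2}
There are a real number $\beta$, a function $G_1$ holomorphic for $\sigma>5/6$,
and a function $G_2$ holomorphic for $\sigma>8/9$, such that
$$
Z_{U,H}(s)=E_1(s)E_2(s)G_1(s)+\frac{12/\pi^2+2\beta}{s-1}+G_2(s)
$$
for $\sigma>1$. For each $\ve>0$ we have $G_1(s)\ll_\ve1$ when
$\sigma\ge5/6+\ve$, and $G_2(s)\ll_\ve1+|\tau|$ when $\sigma\ge8/9+\ve$.
Consequently $(s-1)^7Z_{U,H}(s)$ extends holomorphically to $\sigma>9/10$.
\end{thm}

Several ingredients are borrowed. The order in which we sum the variables, and
the use of a congruence and the sawtooth function, follow \cite{D,BBD}. So does
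the appeal to moments of $\zeta(s)$ in Lemma~\ref{moment}, a step that we have
not simplified. The isomorphism $U\cong\mathbb{A}^2$ is recorded in \cite{HT}.
Writing the main term as a product of local height integrals comes from the
harmonic analysis of Chambert-Loir and Tschinkel \cite{CT}. Integrating along one
additive group while summing over the remaining coordinates is familiar from
work on solvable groups \cite{TT,TTT}, and the relevant group action on $S$ is
studied in \cite{DL}. Baier and Browning \cite{BB} exploit power-full moduli in
these same congruences, by evaluating complete exponential sums. Polynomial
expansions such as \eqref{key} go back to Postnikov's work on characters, and the
approximation of convex arcs by inscribed polygons is classical.

No result of these papers is assumed. Beyond textbook material we quote only the
inequality \eqref{vaaler} and the moment bounds \eqref{ivic}, both of which are
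also used in \cite{BBD}.

In \S\ref{s:local} we compute the $p$-adic height integrals. An equidistribution
estimate is proved in \S\ref{s:equi}, and the real region is described in
\S\ref{s:real}. The proof of Theorem~\ref{t1} occupies
\S\S\ref{s:prelim}--\ref{s:end}, and Theorem~\ref{t2} is deduced in
\S\ref{s:zeta}. We may and do assume that $0<\ve\le1/200$. Implied constants are
allowed to depend on $\ve$.

\section{Local densities}\label{s:local}

On $U$ we have $x_2\ne0$, so the map $(x,y)\mapsto[y,-x^3-y^2,1,x]$ identifies
$\Q^2$ with $U(\Q)$. For each place $v$ of $\Q$ and $x,y\in\Q_v$, put
$$
H_v(x,y)=\max\{1,|x|_v,|y|_v,|x^3+y^2|_v\}.
$$
The height of a rational point is $\prod_vH_v(x,y)$. Give $\Z_p$ measure $1$,
and define
$$
D_p(x,s)=\int_{\Q_p}H_p(x,y)^{-s}\dd y,\qquad
F_p(s)=\int_{\Q_p}D_p(x,s)\dd x.
$$

For $\alpha\in\Z_p^\times$ and $r\ge1$, let $\nu(\alpha;p^r)$ be the number of
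solutions $b$ of $b^2\equiv-\alpha^3\pmod{p^r}$. Replacing $b$ by $\alpha b$
shows that this is the number of square roots of $-\alpha$ modulo $p^r$. It is
therefore at most $4$, and has mean value $1$ over $\alpha\in\Z_p^\times$. It is
unchanged when $\alpha$ is multiplied by the square of a unit, so it depends only
on $\alpha$ modulo $p$ (modulo $8$ if $p=2$).

\begin{lem}\label{Dp}
Suppose that $\max\{1,|x|_p\}=p^j$ and $\sigma>1/2$. Then
$$
\frac{D_p(x,s)}{1-p^{-s}}=\sum_{k\ge3j}p^{\lfloor k/2\rfloor-ks}
+\sum_{3j/2\le k<3j}\nu(p^jx;p^{3j-k})\,p^{k-3j/2-ks},
$$
where the second sum is omitted if $j$ is odd. In particular
\begin{equation}\label{D0}
D_p(x,s)=D_p(0,s)=\frac{1-p^{-2s}}{1-p^{1-2s}}\qquad(x\in\Z_p).
\end{equation}
\end{lem}

\begin{proof}
The left-hand side is $\sum_{k\ge0}\lambda_k(x)p^{-ks}$, where $\lambda_k(x)$ is
the measure of the set of $y$ with $H_p(x,y)\le p^k$. If $k\ge3j$, this condition
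says that $|y|_p^2\le p^k$, and so $\lambda_k(x)=p^{\lfloor k/2\rfloor}$. If
$k<3j$, it forces $|y|_p^2=|x|_p^3$, so that $j$ is even and $k\ge3j/2$. On
writing $y=p^{-3j/2}b$, it then becomes $b^2\equiv-(p^jx)^3\pmod{p^{3j-k}}$.
Hence $\lambda_k(x)=\nu(p^jx;p^{3j-k})p^{k-3j/2}$ in this case.
\end{proof}

\begin{lem}\label{euler}
The product $F(s)=\prod_pF_p(s)$ converges absolutely for $\sigma>1$, and
$$
F(s)=E_1(s)E_2(s)G_0(s),
$$
where $G_0$ is holomorphic and bounded for $\sigma\ge5/6+\ve$. Moreover
\begin{equation}\label{const}
E_2(1)G_0(1)=\prod_p\Big(1-\frac1p\Big)^7\Big(1+\frac7p+\frac1{p^2}\Big).
\end{equation}
\end{lem}

\begin{proof}
Since $\nu$ has mean value $1$, the previous proof gives
\begin{align*}
\int_{\Q_p}\lambda_k(x)\dd x
&=p^{\lfloor k/2\rfloor+\lfloor k/3\rfloor}
+\Big(1-\frac1p\Big)\sum_{k/6<l\le k/3}p^{k-l}\\
&=p^{\lfloor k/2\rfloor+\lfloor k/3\rfloor}
+p^{k-1-\lfloor k/6\rfloor}-p^{k-1-\lfloor k/3\rfloor},
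\end{align*}
where we have written $j=2l$. Put $z=p^{1-s}$ and sum over $k$ in residue classes
modulo $6$. For $\sigma>5/6$ we find that
$$
\frac{F_p(s)}{1-z/p}
=\frac{1+(1+2z+2z^2+2z^3+2z^4+z^5)/p+z^5/p^2}{1-z^6/p}
-\frac{(1+z+z^2)/p}{1-z^3/p}.
$$
In particular $F_p(1)=1+7/p+1/p^2$. Let $W(z)=z^2+z^3+2z^4+z^5$. Clearing
denominators, we obtain
\begin{equation}\label{poly}
\begin{split}
\Big(1-\frac{z^3}p\Big)\Big(1-\frac{z^6}p\Big)F_p(s)
={}&1+\frac{W(z)}p-\frac{z^2+2z^3+3z^4+3z^5+2z^6+z^7}{p^2}\\
&+\frac{z^4+2z^5+z^6+z^7}{p^3}+\frac{z^9}{p^4}.
\end{split}
\end{equation}

Now let $\sigma\ge5/6+\ve$, so that $|z|\le p^{1/6-\ve}$. The Euler factor of
$\zeta(b(s-1)+a)$ is $(1-z^b/p^a)^{-1}$. Writing $E_{1,p},E_{2,p}$ for the Euler
factors of $E_1,E_2$, we see from \eqref{poly} that each quotient
$F_p/(E_{1,p}E_{2,p})$ is holomorphic and bounded on this half-plane. It remains
to show that it is $1+O(p^{-1-\ve})$ for large $p$.

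We have $W(z)/p\ll p^{-1/6-\ve}$, and $z^b/p^a\ll p^{-1-\ve}$ whenever $a\ge2$
and $0\le b\le6(a-1)$. Thus, up to an error $O(p^{-1-\ve})$, the logarithm of
$F_p/E_{1,p}$ is
$$
-\frac{z^7}{p^2}-\sum_{a=2}^5\frac{W(z^a)+(-W(z))^a}{ap^a}.
$$
On discarding the monomials with $b\le6(a-1)$, this becomes
$$
-\frac{4z^7+4z^8+2z^9+z^{10}}{p^2}+\frac{5z^{13}+2z^{14}}{p^3}
-\frac{4z^{19}+z^{20}}{2p^4}.
$$
To the same accuracy this is $\log E_{2,p}$, the term in $z^{20}$ coming from
$\log(1-z^{10}/p^2)$. The lemma follows, with \eqref{const} a consequence of the
value of $F_p(1)$.
\end{proof}

\section{Equidistribution}\label{s:equi}

Let $\psi(\theta)=\theta-\lfloor\theta\rfloor-1/2$ and
$e(\theta)=\exp(2\pi i\theta)$. For any real numbers $\theta_1,\dots,\theta_M$
and any $r\in\N$, Vaaler's approximation to $\psi$ \cite{V} gives the standard
inequality
\begin{equation}\label{vaaler}
\sum_{t\le M}\psi(\theta_t)\ll\frac Mr
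+\sum_{1\le h\le r}\frac1h\Big|\sum_{t\le M}e(h\theta_t)\Big|.
\end{equation}
In this section $Q$ denotes a real polynomial of degree at most $2$ whose
coefficient of $t^2$ is a fraction $c/r$ in lowest terms, with $r\in\N$. The
estimates are uniform in the other two coefficients.

\begin{lem}\label{weyl}
If $t$ runs over $M$ consecutive integers, then
$$
\sum_t\psi(Q(t))\ll r^\ve(Mr^{-1/2}+r^{1/2}).
$$
\end{lem}

\begin{proof}
Put $r_h=r/\gcd(2h,r)$, and let $\|\cdot\|$ be the distance to the nearest
integer. Squaring out and summing geometric series, we have
$$
\Big|\sum_te(hQ(t))\Big|^2
\le\sum_{|k|<M}\min\Big\{M,\Big\|\frac{2hck}r\Big\|^{-1}\Big\}
\ll\Big(\frac M{r_h}+1\Big)(M+r_h\log2r).
$$
Hence the sum of $e(hQ(t))$ is $\ll\gcd(h,r)(Mr^{-1/2}+r^{1/2})\log2r$. Now apply
\eqref{vaaler}, noting that $\sum_{h\le r}\gcd(h,r)/h\ll r^{\ve/2}$.
\end{proof}

Call a function \emph{regular} on a bounded interval if it is continuous and
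monotonic on the closure, and has a monotonic derivative in the interior.

\begin{lem}\label{polygon}
Let $X,Y>0$. Suppose that $g$ is regular on an interval $I$ of length at most
$X$, and that $|g|\le Y$ there. Then
$$
\sum_{t\in I\cap\Z}\psi(g(t)+Q(t))
\ll r^\ve\big(Xr^{-1/2}+r^{1/2}+(rXY)^{1/3}\big).
$$
\end{lem}

\begin{proof}
Let $K\in\N$. The three functions $t/X$, $g(t)/Y$ and $\arctan(Xg'(t)/Y)$ are
monotonic, with variation at most $\pi$. We can therefore divide $I$ into $O(K)$
intervals, inside each of which all three vary by at most $1/K$. The intervals
containing at most one integer contribute $O(K)$ in all.

Consider an interval with end points $t_0<t_1$ that contains $M\ge2$ integers.
Let $g_0$ be the linear function that agrees with $g$ at $t_0$ and $t_1$. Suppose
that $|g-g_0|$ attains its maximum $\delta$ on $[t_0,t_1]$ at $t_2$. The triangle
with vertices $(t_j/X,g(t_j)/Y)$, for $j=0,1,2$, has area
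$(t_1-t_0)\delta/(2XY)$. The two sides leaving its first vertex have length at
most $2/K$. By the mean value theorem, the angle between them is at most $1/K$.
The area is thus at most $2K^{-3}$, and so
$$
M\delta\le2(t_1-t_0)\delta\le8XYK^{-3}.
$$
Since $\psi(\theta)-\theta$ is non-increasing, on this interval we have
$$
\psi(g_0+Q+\delta)-2\delta\le\psi(g+Q)\le\psi(g_0+Q-\delta)+2\delta.
$$
Lemma~\ref{weyl} applies to both polynomials $g_0+Q\pm\delta$. Adding up the
intervals, we find that the sum in the lemma is
$$
\ll r^\ve(Xr^{-1/2}+Kr^{1/2})+XYK^{-2}.
$$
Take $K=\lceil(XY)^{1/3}r^{-1/6}\rceil$.
\end{proof}

\section{The real-valued functions $L$ and $V$}\label{s:real}

Let
$$
\cR(T)=\{(x,y)\in\R^2:H_\infty(x,y)\le T\},
$$
a set that is empty for $T<1$. Write $L(x,T)$ for the measure of its fibre above
$x$, and $V(T)=\int_\R L(x,T)\dd x$ for its area.

\begin{lem}\label{region}
Let $T\ge1$.
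\begin{enumerate}
\item[(i)] The set $\cR(T)$ is a disjoint union of $O(1)$ sets
$$
\{(x,y):x\in I,\ g_1(x)\le y\le g_2(x)\},
$$
where $I$ is an interval of length at most $3T^{2/3}$, and $g_1,g_2$ are regular
on $I$ with $-T\le g_1\le g_2\le T$.
\item[(ii)] Uniformly for $\alpha\in\R$ and $\delta>0$, we have
$$
\sum_{j\in\Z}L(\alpha+j\delta,T)=\delta^{-1}V(T)+O(T^{1/2}).
$$
\item[(iii)] We have $V(T)\ll T^{5/6}$.
\end{enumerate}
\end{lem}

\begin{proof}
The region is defined by $|x|\le T$ and
$$
-T-x^3\le y^2\le\min\{T^2,T-x^3\}.
$$
Its fibre is non-empty precisely when
$-\min\{T,(T^2+T)^{1/3}\}\le x\le T^{1/3}$. The fibre is then one closed interval
if $x^3\ge-T$, and two disjoint closed intervals otherwise. Cut the range of $x$
where $x^3\in\{0,-T,-4T,T-T^2\}$. On each piece, each end point is given by one
of the functions $\pm T$ or $\pm\sqrt{c-x^3}$, with $c=\pm T$. These are regular
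there, since the second derivative of $\sqrt{c-x^3}$ has the sign of
$x(x^3-4c)$. This proves (i).

Let $\chi(z)=z^{-1/2}$ for $0<z\le T^2$, and $\chi(z)=0$ otherwise. Then
$$
L(x,T)=\int_{-x^3-T}^{-x^3+T}\chi(z)\dd z\qquad(|x|\le T),
$$
while $L(x,T)=0$ for $|x|>T$. As $\chi$ vanishes for $z\le0$ and is
non-increasing for $z>0$, the function $L(x,T)$ is non-decreasing for
$x\le-T^{1/3}$ and non-increasing for $x\ge-T^{1/3}$. Its maximum is at most
$2\sqrt{2T}$. Comparing the sum with the integral gives (ii). Finally,
$L(x,T)\ll T|x|^{-3/2}$ when $|x|^3\ge2T$, and (iii) follows.
\end{proof}

By part (iii), the function
$$
F_\infty(s)=\int_{\R^2}H_\infty(x,y)^{-s}\dd x\dd y
=s\int_1^\infty V(T)T^{-s-1}\dd T
$$
is holomorphic for $\sigma>5/6$. The first expression shows that it is bounded
for $\sigma\ge5/6+\ve$. The substitution $t=yv^3$, $u=xv^2$ in \eqref{om} gives
\begin{equation}\label{omF}
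\omega_\infty=6\int_0^1v^5V(v^{-6})\dd v=\int_1^\infty V(T)T^{-2}\dd T
=F_\infty(1).
\end{equation}

\section{Proof of Theorem \ref{t1}: preliminaries}\label{s:prelim}

For $x,y\in\Q$, put $n(x,y)=\prod_pH_p(x,y)$. This is the least common
denominator of $x$, $y$ and $x^3+y^2$, and it is unchanged when $y$ is replaced
by $y+1$. We have
$$
\NU(B)=\#\{(x,y)\in\Q^2:(x,y)\in\cR(B/n(x,y))\}.
$$
Fix $x$ and the class of $y$ modulo $1$. The number of points is then roughly the
length of the fibre above $x$, which suggests the approximation
$$
N^*(B)=\sum_{x\in\Q}\ \sum_{y\in\Q/\Z}L(x,B/n(x,y)).
$$
This sum has finitely many non-zero terms. It is non-decreasing in $B$, and
vanishes for $B<1$.

To compare the two quantities we need a formula for $n(x,y)$. Given $u,v\in\N$,
let $w$ be the product of the prime powers $p^l$ such that $p^{2l}\,\|\,u$ and
$p^{3l}\,\|\,v$. Write
\begin{equation}\label{uvw}
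u=u_0w^2,\quad v=v_0w^3,\quad m=\lcm(u_0^3,v_0^2),\quad
m_1=\frac m{u_0^3},\quad m_2=\frac m{v_0^2}.
\end{equation}
Each of $u_0,v_0,m,m_1,m_2$ is coprime to $w$.

\begin{lem}\label{denom}
If $x=a/u$ and $y=b/v$ are in lowest terms, then
$$
n(x,y)=\frac{mw^6}{\gcd(w^3,m_1a^3+m_2b^2)}.
$$
\end{lem}

\begin{proof}
If $p\nmid w$, then either $x,y\in\Z_p$ or $|x|_p^3\ne|y|_p^2$. In both cases
$H_p=\max\{1,|x|_p^3,|y|_p^2\}=|m|_p^{-1}$. If $p\mid w$, then
$|y|_p=|w|_p^{-3}\ge|x|_p\ge1$. Since $x^3+y^2=(m_1a^3+m_2b^2)/(mw^6)$, we then
have $H_p=|w|_p^{-6}\max\{|w^3|_p,|m_1a^3+m_2b^2|_p\}$.
\end{proof}

\section{Proof of Theorem \ref{t1}: summations}\label{s:sum}

\subsection{Summation over $y$}

We first show that $N^*(B)$ is a good approximation to $\NU(B)$.

\begin{pro}\label{p1}
For $B\ge1$ we have $\NU(B)=N^*(B)+O(B^{8/9+\ve})$.
\end{pro}

\begin{proof}
In both quantities write $x=a/u$ and $y=b/v$ in lowest terms, and insert
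Lemma~\ref{denom}. We remove the greatest common divisor by the identity
$$
\Psi(\gcd(w^3,M))=\sum_{q\mid w^3,\ q\mid M}\ \sum_{d\mid q}\mu(d)\Psi(q/d),
$$
valid for any function $\Psi$. We remove the condition $\gcd(b,v)=1$ by summing
$\mu(k)$ over $k\mid v$ and replacing $b$ by $kb$. Put
$$
q'=\frac{w^3}q,\qquad T=\frac B{dq'mw^3},\qquad
\cC(a)=\{c\bmod q:m_1a^3+m_2k^2c^2\equiv0\bmod q\}.
$$
Since $m_1a$ is coprime to $q$, the set $\cC(a)$ consists of $O(q^\ve)$
invertible classes, and it is empty unless $\gcd(k,q)=1$. When $\gcd(k,q)=1$ we
have $kq\mid v$, so each class modulo $q$ splits into $v/(kq)$ classes modulo
$v/k$. Therefore
\begin{equation}\label{diff}
\NU(B)-N^*(B)=\sum_{u,v}\ \sum_{d\mid q\mid w^3}\
\sum_{\substack{k\mid v\\ \gcd(k,q)=1}}\mu(d)\mu(k)\,\Delta,
\end{equation}
where
$$
\Delta=\sum_{\substack{a\in\Z\\ \gcd(a,u)=1}}\sum_{c\in\cC(a)}
\Big(\#\Big\{b\equiv c\bmod q:\Big(\frac au,\frac{kb}v\Big)\in\cR(T)\Big\}
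-\frac v{kq}L\Big(\frac au,T\Big)\Big).
$$
Only the terms with $T\ge1$ contribute, and these have $q\le v\le B$. We claim
that
\begin{equation}\label{claim}
\Delta\ll B^{2\ve}u_0w^{5/3}(q'v_0)^{1/3}T^{2/3}.
\end{equation}

A closed interval $[\alpha_1,\alpha_2]$ contains
$\alpha_2-\alpha_1-\psi(\alpha_2)-\psi(-\alpha_1)$ integers. Apply this on each
piece in Lemma~\ref{region}(i), and note that $\cC(a)=-\cC(a)$. We see that
$-\Delta$ is a sum of $O(1)$ expressions
\begin{equation}\label{psisum}
\sum_{\substack{a/u\in I\\ \gcd(a,u)=1}}\sum_{c\in\cC(a)}
\psi\Big(\frac v{kq}\,g\Big(\frac au\Big)+\frac cq\Big),
\end{equation}
where $I$ has length at most $3T^{2/3}$, and $g$ is regular on $I$ with
$|g|\le T$.

Write $a=a_0+4u_0wt$, with $1\le a_0\le4u_0w$ and $t\in\Z$. Every prime factor of
$u$ divides $u_0w$, so $\gcd(a,u)=1$ if and only if $\gcd(a_0,u)=1$. Fix such an
$a_0$, let $\overline{a_0}$ be an inverse of it modulo $q$, and put
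$\xi=\overline{a_0}u_0wt$. Then
$$
a\equiv a_0(1+4\xi)\pmod q,\qquad q\mid\xi^3.
$$
In particular $1+6\xi+6\xi^2$ is invertible modulo $q$. By \eqref{key}, the map
$$
c_0\longmapsto c=c_0(1+6\xi+6\xi^2)
$$
is a bijection from $\cC(a_0)$ to $\cC(a)$. For fixed $a_0$ and $c_0$, the
quantity $c/q$ is thus a polynomial $Q(t)$ of degree at most $2$. Its coefficient
of $t^2$ is $c_0(\overline{a_0}u_0)^2\cdot6w^2/q$. The first factor is coprime to
$q$, and the second equals $6q'/w$. Hence the denominator is $r=w/\gcd(w,6q')$,
so that
$$
\frac w{6q'}\le r\le w.
$$

We apply Lemma~\ref{polygon} to the sum over $t$, with $X=wT^{2/3}$ and
$Y=vT/q=q'v_0T$. The three terms there satisfy
$$
Xr^{-1/2}\le Xr^{-1/3}\ll(q'w^2)^{1/3}T^{2/3},\qquad r^{1/2}\le w^{1/2},
$$
and
$$
(rXY)^{1/3}\le(q'v_0w^2)^{1/3}T^{5/9}.
$$
The sum over $t$ is therefore $O(B^\ve(q'v_0w^2)^{1/3}T^{2/3})$. As there are
$O(B^\ve u_0w)$ pairs $(a_0,c_0)$ in \eqref{psisum}, this proves \eqref{claim}.

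Since $T\ge1$, we have $T^{2/3}\le T^{8/9}\le(B/(q'mw^3))^{8/9}$. For given $u,v$
there are $O(B^\ve)$ choices of $d,q,k$. Hence \eqref{diff} is
$$
\ll B^{8/9+3\ve}\sum_{w\le B}\frac1w\
\sum_{u_0,v_0\in\N}\frac{u_0v_0^{1/3}}{\lcm(u_0^3,v_0^2)^{8/9}}.
$$
The last sum is an Euler product. In its factor at $p$, the pair
$(u_0,v_0)=(1,p)$ contributes $p^{-13/9}$. Any other pair $(p^i,p^j)\ne(1,1)$ has
$l=\max\{3i,2j\}\ge3$, and contributes at most $p^{l/2-8l/9}$. The factor is
therefore $1+O(p^{-7/6})$ and the product converges. The proposition follows on
redefining $\ve$.
\end{proof}

\subsection{Summation over $x$}

We study $N^*(B)$ through its Mellin transform
$$
Z^*(s)=s\int_1^\infty N^*(B)B^{-s-1}\dd B.
$$

\begin{pro}\label{p2}
This integral converges for $\sigma>1$, where
\begin{equation}\label{Zstar}
Z^*(s)=F(s)F_\infty(s)+\frac{\zeta(2s-1)}{\zeta(2s)}\,\Theta(s).
\end{equation}
Here $\Theta$ is holomorphic for $\sigma>4/5$ and real on the real axis, and
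$\Theta(s)\ll|s|$ for $\sigma\ge4/5+\ve$.
\end{pro}

\begin{proof}
Since $\Q/\Z=\bigoplus_p\Q_p/\Z_p$, and $H_p(x,y)$ depends on $y$ only modulo
$\Z_p$, we have
$$
\sum_{y\in\Q/\Z}n(x,y)^{-s}=\prod_pD_p(x,s).
$$
For $u\in\N$ and $a\in\Z$, define
$$
f_u(a,s)=\prod_{p\mid u}\mathbf{1}_{p\nmid a}\,\frac{D_p(a/u,s)}{D_p(0,s)},
$$
where $\mathbf{1}$ denotes an indicator function. Substitute $B=n(x,y)T$ in each
term of $N^*(B)$ and use \eqref{D0}. This gives
\begin{equation}\label{unfold}
Z^*(s)=\frac{\zeta(2s-1)}{\zeta(2s)}\sum_{u\in\N}
s\int_1^\infty\sum_{a\in\Z}f_u(a,s)L\Big(\frac au,T\Big)\frac{\dd T}{T^{s+1}}.
\end{equation}
For real $s>1$ all terms are non-negative, and the calculation below shows that
the total is finite. This justifies the rearrangements for all $\sigma>1$.

Let $\sigma\ge\sigma_0=4/5+\ve$ and $p^j\,\|\,u$. We have
$(1-p^{-s})/D_p(0,s)\ll1$. By Lemma~\ref{Dp}, the factor of $f_u(a,s)$ at $p$ is
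a linear combination of indicator functions of residue classes $a$ modulo powers
of $p$, with coefficients holomorphic in $s$. Indeed, the first sum in that lemma
is independent of $a$, and $\mathbf{1}_{p\nmid a}=1-\mathbf{1}_{p\mid a}$, so it
requires two classes. The second sum requires at most $2p$ classes, since $\nu$
depends only on $a$ modulo $p$ or $8$. The moduli of the coefficients add up to
at most
$$
\gamma(p^j)=C\Big(\sum_{k\ge3j}p^{\lfloor k/2\rfloor-k\sigma_0}
+\mathbf{1}_{2\mid j}\ p\sum_{3j/2\le k<3j}p^{k(1-\sigma_0)-3j/2}\Big),
$$
for an absolute constant $C$. Now
\begin{align*}
\sum_{j\ge1}\gamma(p^j)
&\ll p^{1-3\sigma_0}+\sum_{k\ge4}kp^{k(1/2-\sigma_0)}
+\sum_{l\ge1}lp^{1-3l+(6l-1)(1-\sigma_0)}\\
&\ll p^{-6/5}+p^{-1-5\ve}.
\end{align*}
Extending $\gamma$ multiplicatively, we deduce that $\sum_u\gamma(u)<\infty$.

By the Chinese remainder theorem, $f_u(a,s)$ is itself a linear combination of
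indicator functions of residue classes, and the moduli of the coefficients add up
to at most $\gamma(u)$. Applying Lemma~\ref{region}(ii) to each class, we obtain
\begin{equation}\label{riemann}
\sum_{a\in\Z}f_u(a,s)L\Big(\frac au,T\Big)=uM_u(s)V(T)+\Delta_u(T,s).
\end{equation}
Here $M_u(s)$ is the mean value of the periodic function $a\mapsto f_u(a,s)$,
while $\Delta_u(T,s)$ is holomorphic in $s$ and is $O(\gamma(u)T^{1/2})$. The
mean value is the product of the local mean values, so that
$$
uM_u(s)=\prod_{p^j\|u}\frac1{D_p(0,s)}\int_{|x|_p=p^j}D_p(x,s)\dd x.
$$
For $\sigma>1$ it follows from \eqref{D0} and Lemma~\ref{euler} that
$$
\sum_{u\in\N}uM_u(s)=\prod_p\frac{F_p(s)}{D_p(0,s)}
=\frac{\zeta(2s)}{\zeta(2s-1)}F(s).
$$
Inserting \eqref{riemann} into \eqref{unfold} now gives \eqref{Zstar}, with
$$
\Theta(s)=s\sum_{u\in\N}\int_1^\infty\Delta_u(T,s)T^{-s-1}\dd T.
$$
The sum and integral converge absolutely and uniformly for $\sigma\ge\sigma_0$.
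Thus $\Theta$ has the properties stated.
\end{proof}

\section{Proof of Theorem \ref{t1}: d\'enouement}\label{s:end}

For $1/2<\sigma<1$, let $\mathfrak{m}(\sigma)$ be the supremum of the numbers
$\kappa$ such that
$$
\int_1^T|\zeta(\sigma+i\tau)|^\kappa\dd\tau\ll_{\sigma,\kappa,\delta}T^{1+\delta}
$$
for every $\delta>0$. By H\"older's inequality, this estimate then holds whenever
$0<\kappa<\mathfrak{m}(\sigma)$. Ivi\'c \cite[Theorem 8.4]{I} gives lower bounds
for $\mathfrak{m}(\sigma)$ which include
\begin{equation}\label{ivic}
\mathfrak{m}(\sigma)\ge\frac4{3-4\sigma}\quad\Big(\frac12<\sigma\le\frac58\Big),
\qquad
\mathfrak{m}(\sigma)\ge10\quad\Big(\frac7{10}\le\sigma\le\frac56\Big).
\end{equation}
We combine them in the same way as \cite[\S9]{BBD}.

\begin{lem}\label{moment}
For $T\ge1$ we have
$$
\int_{-T}^T|E_1(9/10+\ve+i\tau)|\dd\tau\ll T^{11/10}.
$$
\end{lem}

\begin{proof}
The functional equation bounds the last factor of $E_1$ by
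$$
\zeta(2/5+6\ve+6i\tau)\ll T^{1/10-6\ve}\,|\zeta(3/5-6\ve+6i\tau)|.
$$
This leaves seven values of $\zeta$, at points with real parts
$$
\tfrac45+2\ve,\quad\tfrac7{10}+3\ve,\quad\tfrac7{10}+3\ve,\quad
\tfrac35+4\ve,\quad\tfrac35+4\ve,\quad\tfrac12+5\ve,\quad\tfrac35-6\ve.
$$
By \eqref{ivic}, the sum of $1/\mathfrak{m}(\sigma)$ over these is at most
$$
\tfrac3{10}+2\big(\tfrac3{20}-4\ve\big)+\big(\tfrac14-5\ve\big)
+\big(\tfrac3{20}+6\ve\big)=1-7\ve<1.
$$
H\"older's inequality now shows that the modulus of their product has integral
$O(T^{1+\ve})$.
\end{proof}

Define the polynomial $P$ by
$$
BP(\log B)=\Res_{s=1}\frac{Z^*(s)B^s}s.
$$
The second term in \eqref{Zstar} has at most a simple pole at $s=1$, while
$(s-1)^7E_1(s)\to1/8640$ as $s\to1$. Since $6!\cdot8640=6220800$, it follows from
Lemma~\ref{euler} and \eqref{omF} that $P$ has degree $6$ and the leading
coefficient stated in Theorem~\ref{t1}.

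Put $\eta=B^{-1/11}$. Fix a smooth function $\phi\ge0$ of integral $1$, supported
either in $[-1,0]$ or in $[0,1]$, and let
$$
N_\phi=\int_\R\phi(t)N^*(B\exp(\eta t))\dd t.
$$
As $N^*$ is non-decreasing, $N_\phi\le N^*(B)$ in the first case and
$N_\phi\ge N^*(B)$ in the second. In view of Proposition~\ref{p1}, it suffices to
prove that
\begin{equation}\label{goal}
N_\phi=BP(\log B)+O(B^{10/11+\ve}).
\end{equation}

Let $\Phi(s)=\int_\R\phi(t)\exp(st)\dd t$. For $0\le\sigma\le2$ and any fixed
$A>0$, integration by parts gives $\Phi(\eta s)\ll(1+\eta|s|)^{-A}$. By Mellin
inversion,
$$
N_\phi=\frac1{2\pi i}\int_{2-i\infty}^{2+i\infty}
Z^*(s)\Phi(\eta s)B^s\frac{\dd s}s.
$$
Insert \eqref{Zstar}. We move the line of integration to $\sigma=9/10+\ve$ for
the first term, and to $\sigma=4/5+\ve$ for the second. This is permissible
because both terms grow at most polynomially in the relevant strips.

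The only pole crossed is at $s=1$. On the circle $|s-1|=\ve$ we have
$\Phi(\eta s)=1+O(\eta)$, so the residues add up to
$$
BP(\log B)+O(\eta B^{1+\ve}).
$$
On the line $\sigma=9/10+\ve$ we have $F(s)F_\infty(s)\ll|E_1(s)|$, by
Lemma~\ref{euler}. Lemma~\ref{moment} and a dyadic subdivision show that the
first integral is
$$
\ll B^{9/10+\ve}\sum_{j\ge0}\frac{2^{j/10}}{(1+2^j\eta)^2}
\ll B^{9/10+\ve}\eta^{-1/10}.
$$
On the line $\sigma=4/5+\ve$, the convexity bound gives
$\zeta(2s-1)\ll|s|^{1/5}$. By Proposition~\ref{p2}, the second integral is
$$
\ll B^{4/5+\ve}\int_\R\frac{(1+|\tau|)^{1/5}}{(1+\eta|\tau|)^2}\dd\tau
\ll B^{4/5+\ve}\eta^{-6/5}.
$$
With $\eta=B^{-1/11}$, each of the three error terms is $O(B^{10/11+\ve})$. This
establishes \eqref{goal}, and with it Theorem~\ref{t1}.

\section{Proof of Theorem \ref{t2}}\label{s:zeta}

For $\sigma>1$ we have $Z_{U,H}(s)=Z^*(s)+R_1(s)$, where
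$$
R_1(s)=s\int_1^\infty\big(\NU(B)-N^*(B)\big)B^{-s-1}\dd B.
$$
By Proposition~\ref{p1}, the function $R_1$ is holomorphic for $\sigma>8/9$, and
is $O(|s|)$ for $\sigma\ge8/9+\ve$. The residue of $\zeta(2s-1)/\zeta(2s)$ at
$s=1$ is $3/\pi^2$, so
$$
R_2(s)=\frac{\zeta(2s-1)}{\zeta(2s)}\,\Theta(s)-\frac{3\Theta(1)}{\pi^2(s-1)}
$$
is holomorphic for $\sigma>4/5$. Proposition~\ref{p2} and Lemma~\ref{euler} now
give the decomposition in Theorem~\ref{t2}, with
$$
G_1=G_0F_\infty,\qquad G_2=R_1+R_2,\qquad\beta=\frac{3\Theta(1)-12}{2\pi^2}.
$$
Both factors of $G_1$ are holomorphic and bounded for $\sigma\ge5/6+\ve$.

It remains to bound $G_2$. Since $N^*$ is non-decreasing, $Z^*(s)$ is the
integral of $B^{-s}$ against a positive measure on $[1,\infty)$. It is therefore
bounded for $\sigma\ge1+\ve$, as are $Z_{U,H}$ and $FF_\infty$. Hence $R_1$ and
$R_2$ are bounded there. In the strip $4/5+\ve\le\sigma\le1+\ve$ we have
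$R_2(s)\ll|s|^{6/5}$, by Proposition~\ref{p2} and the convexity bound. The
Phragm\'en--Lindel\"of principle then gives $R_2(s)\ll|s|^{2/3}$ for
$8/9+\ve\le\sigma\le1+\ve$. Thus $G_2(s)\ll1+|\tau|$ for $\sigma\ge8/9+\ve$.
The last assertion of Theorem~\ref{t2} follows from the properties of $E_1$ and
$E_2$ noted in the introduction.

\end{document}
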